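\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[A Cantor Julia set of infinite genus]{Bouquets of necklaces: a uniformly quasiregular map whose Julia set is a Cantor set of infinite genus}
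\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a uniformly quasiregular map of $\Sph^3$ whose Julia set is a Cantor set of infinite genus. Fletcher, Stoertz and Vellis proved that this is impossible for hyperbolic maps, so their obstruction does not extend to uniformly quasiregular maps in general. The Julia set contains infinitely many branch points, at which arbitrarily many Antoine necklaces meet, and no homeomorphism of $\Sph^3$ makes it uniformly disconnected. The map has finite degree but contains infinitely many copies of a power map. Its iterates are controlled by a straightening result, which absorbs the distortion of a linked solid torus without moving its boundary.
\end{abstract}

\maketitle

\section{Introduction}

A non-injective quasiregular map $f\colon\Sph^n\to\Sph^n$ is \emph{uniformly quasiregular} (uqr) if the maximal dilatations $K(f^k)$ of its iterates are bounded. Its Julia set $\J(f)$ consists of the points near which the iterates fail to be equicontinuous. Cantor sets can be embedded in $\Sph^3$ in many inequivalent ways, and a basic problem is to decide which embeddings occur as Julia sets; see the survey \cite{FV26}.

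The main invariant used for this problem is \v Zeljko's genus \cite{Ze}. A \emph{defining sequence} for a Cantor set $C\subset\Sph^3$ is a sequence $(M_i)$ of finite disjoint unions of handlebodies, which we take to be smooth, with $M_{i+1}\subset\Int M_i$ and $\bigcap_iM_i=C$. The \emph{genus} $g(C)$ is the minimum, over all defining sequences, of the supremum of the genera of their components. The \emph{local genus} $g_x(C)\le g(C)$ is defined in the same way, using only the components that contain $x$. Every finite genus is known to occur for Julia sets:
\begin{itemize}
\item the conformal traps of Iwaniec and Martin \cite{IM} give tame Cantor sets, of genus $0$;
\item Fletcher and Wu \cite{FW} realised an Antoine necklace, of genus $1$;
\item Fletcher and Stoertz \cite{FS} realised genus $2$, and Fletcher, Stoertz and Vellis \cite{FSV} every higher finite genus.
\end{itemize}

Cantor sets of infinite genus exist \cite{Ze}. Call $f$ \emph{hyperbolic} if the closure of the forward orbit of its branch set misses $\J(f)$. A Cantor Julia set of a hyperbolic uqr map of $\Sph^3$ is uniformly disconnected \cite{FV21} and has finite genus \cite{FSV}. This leaves open whether infinite genus prevents a Cantor set from being a Julia set at all. Little is known without hyperbolicity. Polynomials with a critical point in a Cantor Julia set go back to Brolin \cite{Br}, but \cite[\S2.6]{FV26} records no such example in any dimension $n\ge3$.

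We show that infinite genus does occur.

\begin{theorem}\label{thm:main}
There is a uqr map $f\colon\Sph^3\to\Sph^3$ whose Julia set is a Cantor set of infinite genus. More precisely:
\begin{itemize}
\item the Fatou set is the basin of an attracting fixed point;
\item $\J(f)$ contains branch points $c_0,c_1,\dots$ of $f$ with $g_{c_k}(\J(f))\ge4^{k+2}$;
\item for every integer $g$, the points of local genus at least $g$ are dense in $\J(f)$.
\end{itemize}
\end{theorem}

In the plane all Cantor sets are equivalently embedded, so the embedding of a Cantor Julia set cannot detect a failure of hyperbolicity. In space it can.

\begin{corollary}\label{cor:main}
No homeomorphism of $\Sph^3$ carries $\J(f)$ onto a uniformly disconnected set. In particular, none carries it onto the Julia set of a hyperbolic uqr map.
\end{corollary}

The large genus at $c_k$ comes from $4^{k+2}$ Antoine necklaces meeting at that point. Raising the local genus by joining Cantor sets at a point is an idea from \cite{Ze}. To make a single uqr map produce all of these bouquets, we proceed in three steps.
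\begin{enumerate}
\item We build an invariant necklace with many short links, by the dihedral quotient method of \cite{FW} (Section~\ref{sec:necklace}).
\item We insert infinitely many copies of Mayer's power map \cite{Ma} along the axis of a winding map, so that they share four sheets and the degree stays finite. The centre of each copy is sent by an iterate to the centre of the preceding one. The resulting map is attached to the first across a folded shell, of the kind used in \cite{FM} (Sections~\ref{sec:models} and~\ref{sec:uqr}).
\item The preimages of the links are now distorted, and this distortion could accumulate under iteration. We remove it inside each solid torus separately, by making the map conformal on the next generation of links (Section~\ref{sec:straight}).
\end{enumerate}
As a result, almost every orbit splits into stretches of bounded distortion, each of which, apart from a final one, ends in a similarity. This is a variant of the conformal trap argument of \cite{IM}. Outside dynamics, quasiregular maps with many points of large local index were constructed by Rickman \cite{Ri85}. The Julia set and its genus are studied in Section~\ref{sec:dyn}.

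\section{Power maps, winding maps and two shells}\label{sec:models}

We write $\Sph^3=\R^3\cup\{\infty\}$ and $\B(R)=\{|x|\le R\}$. The \emph{axis} is the $x_3$-axis. Embeddings and diffeomorphisms are smooth and preserve orientation. We often use the \emph{disc theorem} \cite[Ch.~8, \S3]{Hi}: two embeddings of a finite disjoint union of closed $3$-balls into a domain of $\Sph^3$ differ by a diffeomorphism compactly supported in that domain. For the basic theory of quasiregular maps, see \cite{Ri}.

In cylindrical coordinates let $w(r,\theta,x_3)=(r,2\theta,x_3)$, and put $W=w\circ w$. These maps are quasiregular. They preserve $|x|$ and the distance to the axis, and they commute with $x\mapsto cx+te_3$ for $c>0$. Off the axis, a local inverse $\beta$ of $W$ satisfies
\begin{equation}\label{eq:W}
|D\beta|\le1,\qquad|(D\beta)^{-1}|\le4,\qquad|D^2\beta(x)|\le C/\dist(x,\text{axis}).
\end{equation}

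Let $\ell\subset\Sph^2$ be the circle at angle $\pi/12$ from $e_3$, and call the two components of $\Sph^2\setminus\ell$ the \emph{caps}. Choose a homeomorphism $\psi$ from $[0,1]^2$ onto the closure of the smaller cap which is a diffeomorphism away from the corners, and which near each corner doubles the polar angle and then applies a diffeomorphism. Extend $\psi$ to $\R^2$ by reflecting in the integer grid lines and in $\ell$. It induces a bi-Lipschitz homeomorphism onto $\Sph^2$ from the quotient of $\R^2$ by the maps $y\mapsto\pm y+2v$, $v\in\Z^2$. Off the grid lines,
\begin{equation}\label{eq:psi}
|D^2\psi(y)|\le C/\dist(y,\Z^2).
\end{equation}
The map $h(y,t)=e^t\psi(y)$ is a Zorich map. Mayer's power map \cite{Ma} is defined by $P(h(u))=h(2u)$ and $P(0)=0$. It has degree $4$, and
\begin{equation}\label{eq:P}
P(r\xi)=r^2\Lambda(\xi)\quad(r\ge0,\ \xi\in\Sph^2),\qquad K(P^i)\le K(h)^2\quad(i\ge1),
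\end{equation}
where $\Lambda(\psi(y))=\psi(2y)$. Each cap has four preimage components under $\Lambda$. Each of these lies in a cap and is mapped diffeomorphically.

Let $M\subset\R^3$ be a compact connected smooth $3$-manifold. An embedding $e\colon M\to\R^3$ is \emph{$L$-regular}, with \emph{scale} $r>0$, if
\[
|De|\le Lr,\qquad|(De)^{-1}|\le L/r,\qquad|D^2e|\le Lr
\]
on $M$. Postcomposing with a similarity changes only the scale.

\begin{lemma}\label{lem:branches}
Let $\Sigma\subset\Sph^2\setminus\ell$ be compact. Suppose that $e$ is $L$-regular with scale $r$, and that $|e|\ge r/L$ and $e/|e|\in\Sigma$ on $M$. Then every lift of $e$ by every iterate $P^i$ is $L'$-regular, where $L'$ depends only on $L$, $\Sigma$ and $M$.
\end{lemma}

\begin{proof}
All constants below depend only on $L$, $\Sigma$ and $M$. Since $\diam e(M)\le Cr$, the function $|e|$ is comparable to its minimum $\rho\ge r/L$. The set $e(M)$ lies in the cone over one cap. So each lift of $e$ by $P^i$ has the form $h(2^{-i}u)$, where $u$ is a lift of $e$ by $h$. By the compactness of $\Sigma$ and the homogeneity of $h$, the map $u$ is $C$-regular with scale $s=r/\rho\le L$, and its $y$-component stays a definite distance from the grid lines.

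The $y$-component of $2^{-i}u$ therefore avoids the grid lines and has distance at least $2^{-i}/C$ from $\Z^2$. Put $\rho'=\rho^{2^{-i}}$. At the points $2^{-i}u$, the singular values of $Dh$ are comparable to $\rho'$, and $|D^2h|\le C2^i\rho'$ by \eqref{eq:psi}. So the singular values of the derivative of $h(2^{-i}u)$ are comparable to $2^{-i}\rho's$. Its second derivative is at most $C\rho'(2^{-i}s^2+2^{-i}s)\le C'2^{-i}\rho's$.
\end{proof}

The next lemma inserts a power map on the axis of $W$ without changing the degree.

\begin{lemma}\label{lem:insert}
There is a quasiregular map $\Gamma\colon\B(6)\to\B(6)$ with $\Gamma=W$ near $\partial\B(6)$, with $\Gamma=\frac13P$ on $\B(3)$, and with $\Gamma^{-1}(\B(3))=\B(3)$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$. Multiplication by $1+i$ and by $1-i$ induce, through $\psi$, two branched double covers of $\Sph^2$ whose composition is $\Lambda$. For either of them, choose a sense-preserving bi-Lipschitz homeomorphism of $\Sph^2$ taking $\pm e_3$ to its two branch values. This lifts to a homeomorphism between the domain of $w|_{\Sph^2}$ and the domain of that cover. The lift is bi-Lipschitz, because both covers change the lengths of paths by bounded factors. Hence
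\[
\Lambda=\alpha_0\circ w\circ\alpha_1\circ w\circ\alpha_2
\]
for sense-preserving bi-Lipschitz homeomorphisms $\alpha_j$ of $\Sph^2$.

Each $\alpha_j$ is isotopic to the identity \cite{Kn}. So there is a homeomorphism $\widetilde\alpha_j$ of $\{3\le|x|\le6\}$ which is $r\xi\mapsto r\alpha_j(\xi)$ near the inner sphere and the identity near the outer sphere. By the relative approximation theorem of Tukia and V\"ais\"al\"a \cite[Theorem~4.4]{TV}, a self-homeomorphism of this shell that is bi-Lipschitz near the boundary can be replaced by a bi-Lipschitz one, unchanged near the boundary. Having done so, put $\Gamma=\widetilde\alpha_0\circ w\circ\widetilde\alpha_1\circ w\circ\widetilde\alpha_2$ on the shell. On the inner sphere this agrees with $\frac13P$.
\end{proof}

We also need a shell whose two boundary spheres map onto the same sphere. The following is a two-sheeted version of the fold in \cite[Proposition~4.1]{FM}, with a direct proof.

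\begin{lemma}\label{lem:fold}
Let $D'\subset\Int D$ and $V$ be closed round balls. Let $\alpha\colon D\to V$ and $\beta\colon\Sph^3\setminus\Int D'\to V$ be diffeomorphisms. There is a quasiregular map $\Phi\colon D\setminus\Int D'\to V$ with $\Phi=\alpha$ on $\partial D$ and $\Phi=\beta$ on $\partial D'$.
\end{lemma}

\begin{proof}
Extend $\alpha$ and $\beta$ to diffeomorphisms of $\Sph^3$. Let $w_0$ be a M\"obius conjugate of $w$ whose branch circle lies in $\Int V$. On $\Sph^3\setminus\Int V$ it has two inverse branches $s_1,s_2$, with disjoint images. The disc theorem gives a diffeomorphism $H$ of $\Sph^3$ equal to $s_1\circ\alpha$ on $\Sph^3\setminus\Int D$ and to $s_2\circ\beta$ on $D'$. Take $\Phi=w_0\circ H$.
\end{proof}

\section{The necklace and its branched cover}\label{sec:necklace}

Let $\gamma$ be the circle of radius $3/4$ about $0$ in the plane $x_3=0$. Let $X$ and $X^+$ be its closed neighbourhoods of radii $1/100$ and $1/50$. The shape of $X$ will stay fixed while the number of links tends to infinity. For $M=\B(1)$, put $M^+=\B(2)$.

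\begin{lemma}\label{lem:patch}
There is $\varepsilon_0>0$ with the following property. Let $M$ be $X$ or $\B(1)$, and let $u\colon M^+\to\R^3$ be smooth with $\|u-\id\|_{C^1}\le\varepsilon_0$. Then there is a $2$-bi-Lipschitz diffeomorphism $\eta$ of $M^+$, equal to the identity near $\partial M^+$, with $u\circ\eta=\id$ on $M$.
\end{lemma}

\begin{proof}
Fix a smooth cut-off function $\zeta$ equal to $1$ on $M$ and supported in $\Int M^+$. For small $\varepsilon_0$, the inverse $u^{-1}$ is defined near the support of $\zeta$ and is $C^1$-close to the identity there. Put $\eta=\id+\zeta\,(u^{-1}-\id)$.
\end{proof}

For $j\in\Z$ define isometries
\[
\iota_j(x)=\begin{cases}(j+x_1,x_2,x_3)&\text{if $j$ is even},\\(j-x_1,x_3,x_2)&\text{if $j$ is odd}.\end{cases}
\]
They form an infinite dihedral group. The circles $\iota_j(\gamma)$ are at mutual distance at least $1/2$. They form a straight chain, in which consecutive circles have linking number $\pm1$.

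Let $m$ be a large even integer, and put $\lambda=3\pi/(2m)$. We wrap the chain around $\gamma$ by the map
\[
\Theta(x)=\big(\tfrac34+\lambda x_2\big)(\sin t,\cos t,0)+\lambda x_3e_3,\qquad t=2\pi x_1/m.
\]
It induces a diffeomorphism onto $X$ from the solid torus
\[
Y=\{x_2^2+x_3^2\le(100\lambda)^{-2}\}/m\Z e_1.
\]
The affine tangent map $\Theta_j$ of $\Theta$ at $je_1$ is a similarity of ratio $\lambda$, whose rotational part fixes $e_3$. For $j\in\Z/m\Z$ put
\[
\varphi_j=\Theta_j\circ\iota_j,\qquad X_j=\varphi_j(X).
\]
The map $\varphi_0(x)=\frac34e_2+\lambda x$ fixes the point $q=\frac34e_2/(1-\lambda)$. Let $\Pi$ be the half-plane $\{x_1=0,\ x_2\ge|q|\}$, whose edge is the vertical line through $q$. Let $D$ and $D^+$ be the closed balls about $q+4\lambda e_3$ of radii $\lambda/25$ and $2\lambda/25$.

\begin{lemma}\label{lem:geometry}
For all large even $m$ the following hold.
\begin{enumerate}
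\item There is a diffeomorphism $\Theta'\colon Y\to X$, equal to $\Theta$ near $\partial Y$, with $\Theta'\circ\iota_j=\varphi_j$ on $X$ for all $j$.
\item The sets $\varphi_j(X^+)$ and $D^+$ are pairwise disjoint subsets of $\Int X$. Each lies within distance $10\lambda$ of a point of $\gamma$.
\item If $j\ne0$ and $x\in X_j$, then $\dist(x,\Pi)\ge0.7\lambda$, and $x-q$ makes an angle of at least $\pi/6$ with $\pm e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $m\to\infty$, the maps $\varphi_j^{-1}\circ\Theta\circ\iota_j$ tend to the identity in $C^1$ on bounded sets, uniformly in $j$. This gives (2), and it gives (1) by Lemma~\ref{lem:patch}.

For (3), note that $\dist(X_{\pm1},\Pi)/\lambda\to0.74$. If $j\ne0,\pm1$, then $X_j$ lies within $0.76\lambda$ of $\Theta(je_1)$, whose distance from $\Pi$ is at least $|\Theta(je_1)-\Theta(0)|\ge(2-o(1))\lambda$. Finally $|x_3|\le0.76\lambda$ on every $X_j$, which gives the bound on the angle.
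\end{proof}

Let $A$ be the attractor of the similarities $\varphi_j$. It is an Antoine necklace containing $q$. Call a compact set \emph{unsplittable} if no tame $2$-sphere disjoint from it separates two of its points. This property is invariant under homeomorphisms of $\Sph^3$. The next lemma is classical \cite{An}, and we recall the argument.

\begin{lemma}\label{lem:antoine}
$A$ is unsplittable.
\end{lemma}

\begin{proof}
The chain $\bigcup_jX_j$ meets every meridian disc of $X$, and lies in no ball in $X$. Otherwise, in the infinite cyclic cover of $X$, a disc or a sphere would separate two consecutive links of the straight chain, contrary to their linking number.

Suppose that a sphere $S$ missing $A$ separates $p,p'\in A$. We may take $S$ smooth. It misses the tori $\varphi_{j_1}\circ\dots\circ\varphi_{j_n}(X)$ of some generation $n\ge1$. Choose $S$ with $n$ minimal. Linked tori lie on the same side of $S$, so $n\ge2$. Subject to this, let $S$ meet the boundaries of the tori $T$ of generation $n-1$ transversally, in as few circles as possible.

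No circle is inessential on its torus $\partial T$. Indeed, surgery along an innermost disc of $\partial T$ would give two spheres with fewer circles, one of which still separates $p$ from $p'$. If there are any circles, consider an innermost disc of $S$. It cannot be a meridian disc of some $T$, by the first paragraph. Nor can it lie outside all the tori $T$, since its boundary would be a longitude of one of them and would link the next. So there are no circles. By the minimality of $n$, the sphere $S$ lies inside some $T$, where it bounds a ball. This ball contains $p$ or $p'$, and hence the whole chain in $T$. This again contradicts the first paragraph.
\end{proof}

Put $O=\{|x-q|\ge10\}\cup\{\infty\}$. The following construction adapts that of \cite{FW}.

\begin{proposition}\label{prop:base}
There is a quasiregular map $F\colon\Sph^3\to\Sph^3$, which is a local diffeomorphism off finitely many curves, such that:
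\begin{itemize}
\item $F=\varphi_j^{-1}$ on $X_j$, and $F^{-1}(X)=\bigcup_jX_j$;
\item $F(\Sph^3\setminus\Int X)\subset O$;
\item $F(x)=q+2(x-q)$ on $O$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a quotient map.} Through $\Theta'$, the maps $\iota_j$ define an action of a dihedral group of order $m$ on $X$. Identify $\Sph^3$ smoothly with the unit sphere of $\C^2$, so that $X$ becomes $\{|z_2|\le|z_1|\}$, with $\arg z_1=t$ and $\arg z_2=\arg(x_2+ix_3)$ in the coordinates of $Y$. We can do this so that the action is the restriction of the orthogonal action generated by
\[
(z_1,z_2)\mapsto(e^{4\pi i/m}z_1,z_2),\qquad(z_1,z_2)\mapsto(e^{2\pi i/m}\bar z_1,i\bar z_2).
\]
Its orbits are the fibres of a quasiregular map $\pi\colon\Sph^3\to\Sph^3$. To obtain $\pi$, first multiply $\arg z_1$ by $m/2$, and then apply the winding map of degree two about the fixed circle of $(z_1,z_2)\mapsto(-\bar z_1,i\bar z_2)$.

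This last involution is the standard half-turn on each of the two solid tori. So $\pi(X)$ and $\pi(\Sph^3\setminus\Int X)$ are complementary tame balls. The group permutes the $X_j$ simply transitively. Hence $\pi\circ\varphi_j$ is an embedding of $X$ which does not depend on $j$.

\emph{Step 2: this embedding is standard.} The ball $\pi(X)$ is obtained from the part $|x_1|\le1/2$ of $Y$ by folding each end disc along its diameter $x_2=x_3$. This part contains two arcs of $\gamma$ and one arc of each of $\iota_{\pm1}(\gamma)$. In the coordinates $(x_2,x_3)$, the arcs meet each end disc at $(\pm b,0)$ and $(0,\pm b)$, where $b=\sqrt5/4$. The knot $\pi(\varphi_0(\gamma))$ is obtained by joining $(b,0)$ to $(0,b)$, and $(-b,0)$ to $(0,-b)$, by straight segments at both ends.

Push the arcs of $\iota_{\pm1}(\gamma)$ into the end discs, within the plane $x_2=0$. In each end disc the knot is then the simple polygonal arc through $(b,0)$, $(0,b)$, $(0,-b)$ and $(-b,0)$. Straightening these two arcs gives a planar curve. So the knot is trivial.

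The framing is also correct. Let $\gamma'\subset\partial X$ be a parallel of $\gamma$ that does not link it. Then
\[
\operatorname{lk}\big(\pi\varphi_0(\gamma'),\pi\varphi_0(\gamma)\big)=\sum_j\operatorname{lk}\big(\varphi_0(\gamma'),\varphi_j(\gamma)\big).
\]
Only $j=\pm1$ contribute. The oriented circles $\iota_1(\gamma)$ and $\iota_{-1}(\gamma)$ are translates of one another, and they cross the flat disc bounded by $\gamma$ in opposite directions. So the sum is zero.

\emph{Step 3: normalisation.} By Step 2, we can postcompose $\pi$ with a diffeomorphism so that $\pi\circ\varphi_j=\id$ on $X$. A further diffeomorphism, supported in $\Sph^3\setminus X$, moves the ball $\pi(\Sph^3\setminus\Int X)$ into $\Int O$. Next precompose with a diffeomorphism supported in $\Sph^3\setminus X$ which takes $O$ to a small ball on which $\pi$ is an embedding. By the disc theorem, postcomposing with a diffeomorphism supported in $\Int O$ then gives the required formula on $O$.
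\end{proof}

From now on we translate coordinates so that $q=0$. Thus $\varphi_0(x)=\lambda x$, the edge of $\Pi$ is the axis, and $X\subset\Int\B(2)$.

\section{Straightening a solid torus}\label{sec:straight}

In general an embedded solid torus cannot be made round while preserving its position among the tori that link it. We leave its boundary where it is, and straighten the chain inside it instead.

\begin{proposition}\label{prop:straight}
For every $L$ there is $K_*$ such that the following holds for all large even $m$ and all small $\varepsilon>0$. Let $M$ be $X$ or $\B(1)$, and let $e\colon M\to\R^3$ be $L$-regular. Then there is an embedding $\hat e\colon M\to\R^3$ such that:
\begin{itemize}
\item $\hat e=e$ near $\partial M$, $\hat e(M)=e(M)$, and $K(\hat e)\le K_*$;
\item if $M=X$, then $\hat e$ is a similarity on each $X_j$ and on $D$;
\item if $M=\B(1)$, then $\hat e$ is a similarity on $\B(\varepsilon)$.
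\end{itemize}
\end{proposition}

\begin{proof}
We treat $M=X$, and we may assume that $e$ has scale $1$.

\emph{Step 1: the core circle.} Choose a smooth positive orthonormal frame along $\gamma$ whose first vector is tangent. By the Gram--Schmidt process, $De=QR$ along $\gamma$, where $Q$ is a rotation and $R$ is upper triangular in this frame, with positive diagonal. Put $U=R_{11}R^{-1}$. Then $|U|\le L^2$, and $De\cdot U$ is conformal, of norm at least $1/L$.

The matrices $U_s=(1-s)I+sU$, $0\le s\le1$, are invertible and fix the tangent vector. So the maps $p+v\mapsto p+U_s(p)v$, for $p\in\gamma$ and $v$ normal to $\gamma$ at $p$, form an isotopy of a thin tube about $\gamma$. By isotopy extension there is a diffeomorphism $\chi_e$ of $X$, equal to the identity on $\gamma$ and near $\partial X$, with $D\chi_e=U$ along $\gamma$.

\emph{Step 2: uniformity.} Let $\delta>0$. By the Arzel\`a--Ascoli theorem, there are finitely many $L$-regular embeddings $e_1,\dots,e_n$ of scale $1$ such that every $De$ is uniformly within $\delta$ of some $De_i$. Write $\chi_i=\chi_{e_i}$. Since there are only finitely many of these maps, there is $\rho>0$, independent of $e$, such that
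\[
|D(e\circ\chi_i)(x)-D(e_i\circ\chi_i)(p)|\le3\delta L^2\qquad(p\in\gamma,\ |x-p|\le\rho).
\]
Let $S_p$ be the similarity with derivative $D(e_i\circ\chi_i)(p)$ and with $S_p(p)=e(p)$. Then $S_p^{-1}\circ e\circ\chi_i$ fixes $p$, and its derivative is within $3\delta L^3$ of the identity on the ball of radius $\rho$ about $p$.

\emph{Step 3: the links.} Choose $\delta$ with $1000\,\delta L^3<\varepsilon_0$, and then take $m$ so large that $10\lambda<\rho$. By Lemma~\ref{lem:geometry}(2), each of the sets $\varphi_j(X^+)$ and $D^+$ lies within $10\lambda$ of some $p\in\gamma$. Rescale that set to $X^+$ or to $\B(2)$. Then $S_p^{-1}\circ e\circ\chi_i$ satisfies the hypothesis of Lemma~\ref{lem:patch}. The resulting diffeomorphisms have disjoint supports, and together they define a diffeomorphism $\eta$ of $X$. Put $\hat e=e\circ\chi_i\circ\eta$. On each $X_j$ and on $D$ it equals the corresponding $S_p$. Its dilatation is bounded in terms of $L$ and the finitely many $\chi_i$.

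For $M=\B(1)$, use the same argument with the point $0$ in place of $\gamma$, and the single set $\B(2\varepsilon)$ in Step 3.
\end{proof}

\section{The map and its uniform quasiregularity}\label{sec:uqr}

For the moment let $m$ be any large even integer, and let $0<\varepsilon<1/2$. For $k\ge0$ put
\[
a_k=4\lambda^{k+1}e_3,\qquad\sigma_k(x)=a_k+\frac{\varepsilon\lambda^{k+1}}{150}\,x,
\]
and consider the concentric balls
\[
E_k=\sigma_k(\B(3))\ \subset\ B_k=\sigma_k(\B(6))\ \subset\ D_k=\lambda^kD.
\]
The radius of $D_k$ is $|a_k|/100$, and that of $B_k$ is $\varepsilon$ times as large. Write $\sigma=\sigma_0$ and $B=B_0$. We also set $a_{-1}=0$ and $E_{-1}=\emptyset$.

Let $\tau_k$ be a $2$-bi-Lipschitz diffeomorphism of $\B(6)$ which is the identity near the boundary and is translation by $a_{k-1}$ on $\B(3)$. Define
\[
G_0=\begin{cases}\sigma_k\circ\tau_k\circ\Gamma\circ\sigma_k^{-1}&\text{on }B_k,\quad k\ge0,\\W&\text{elsewhere}.\end{cases}
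\]
Since $W$ commutes with $\sigma_k$, this is a quasiregular map of $\Sph^3$, of degree $4$. On $E_k$, the map $T_k^0=\sigma_k^{-1}\circ G_0$ is
\[
T_k^0=a_{k-1}+\tfrac13P\circ\sigma_k^{-1}.
\]
Its image is the ball of radius $3$ about $a_{k-1}$, which contains $\B(2)$. By \eqref{eq:P}, for $1\le i\le k+1$ there is $c=c(k,i)>0$ with
\begin{equation}\label{eq:chain}
T^0_{k-i+1}\circ\dots\circ T^0_k=a_{k-i}+c\,P^i\circ\sigma_k^{-1},
\end{equation}
as long as each $T^0_l$ is applied at a point of $E_l$.

We next list the sets on which $G_0$ will be corrected. We call them \emph{pieces}. Each piece $Z$ comes with a diffeomorphism $e_Z\colon M\to Z$, where $M$ is $X$ or $\B(1)$.
\begin{itemize}
\item Let $\Ts$ consist of the components of the sets $W^{-1}(\lambda^kX_j)$, for $k\ge0$ and $j\ne0$. Since $\lambda^kX_j$ misses $\Pi$, it has four such components, each mapped diffeomorphically. Let $e_Z$ be the corresponding lift of $\lambda^k\varphi_j$.
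\item For $Z=D_j$, let $e_Z(x)=a_j+|a_j|x/100$.
\item Put $\Zs_{-1}=\emptyset$. For $k\ge0$, let $\Zs_k$ consist of the components $Z\subset E_k$ of the preimages under $T^0_k$ of the sets
\begin{equation}\label{eq:targets}
Z'\in\Ts\cup\{D_j:j\ge0,\ j\ne k-1\}\cup\Zs_{k-1}.
\end{equation}
Let $e_Z$ be the corresponding lift of $e_{Z'}$.
\end{itemize}

\begin{lemma}\label{lem:pieces}
These lifts exist. All the maps $e_Z$ are $L$-regular, for a constant $L$ independent of $m$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $b$ be one of the points $a_l$, $l\ge-1$. Let $\Sigma\subset\Sph^2\setminus\ell$ be the compact set of directions whose angle with $e_3$ is at most $1/40$ or at least $\pi/6$.

Let $Z\in\Ts$ lie over $\lambda^kX_j$. By Lemma~\ref{lem:geometry}(3) and \eqref{eq:W}, the map $e_Z$ is regular with an absolute constant and scale $\lambda^{k+1}$. The points of $Z$ are at distance at least $0.7\lambda^{k+1}$ from the axis, and make an angle of at least $\pi/6$ with $e_3$. Subtracting $b$ preserves this distance and does not decrease this angle.

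If $a_j\ne b$, then $|a_j-b|\ge|a_j|/2$. So the distance of $D_j$ from $b$ is at least $49$ times its radius, and $D_j-b$ lies within angle $1/40$ of $\pm e_3$.

In both cases $e_Z-b$ satisfies the hypotheses of Lemma~\ref{lem:branches}, with an absolute constant. In particular $Z-b$ lies in the cone over a cap. The inverse branches of $P$ take such cones into such cones. So, by induction on $k$, every set in \eqref{eq:targets} has four diffeomorphic lifts.

By \eqref{eq:chain}, the parametrisation of a piece in $\Zs_k$ is, up to similarities of the target, a lift by some $P^i$ of one of the maps $e_Z-b$ above. Lemma~\ref{lem:branches} completes the proof.
\end{proof}

Now fix $m$ and $\varepsilon$ for which Proposition~\ref{prop:straight} holds with this $L$. Choose $\hat e_Z$ for every piece, taking $\hat e_Z=e_Z$ when $Z=D_j$. The pieces in $\Ts\cup\bigcup_k\Zs_k$ are pairwise disjoint, and we define
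\begin{equation}\label{eq:G}
G=\begin{cases}
\lambda^k\varphi_j\circ\hat e_Z^{-1}&\text{on $Z\in\Ts$ with $W(Z)=\lambda^kX_j$},\\
\sigma_k\circ\hat e_{Z'}\circ\hat e_Z^{-1}&\text{on $Z\in\Zs_k$ with $T_k^0(Z)=Z'$},\\
G_0&\text{elsewhere}.
\end{cases}
\end{equation}
On each of these pieces, $G$ has the same image as $G_0$ and agrees with $G_0$ near the boundary. The diameters of the pieces tend to $0$, so $G$ is continuous. By induction, the pieces in each $\Zs_k$ accumulate at only finitely many points. Thus $G$ is quasiregular off a countable compact set. Such a set is removable for continuous quasiregular maps \cite{Ri}, so $G$ is quasiregular. Outside $\B(2)$ it equals $W$.

It remains to join $G$ to the map $F$ of Proposition~\ref{prop:base}. Choose a small round ball $V\subset\{7<|x|<10\}$ over which both $F$ and $W$ are smooth coverings. The set $F^{-1}(V)$ lies in the connected open set $\Int X\setminus\bigcup_jX_j$. After precomposing $F$ with a diffeomorphism supported there, we may assume that $F$ maps $D$ diffeomorphically onto $V$.

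Let $D'$ be a concentric ball strictly between $B$ and $D$, and let $V_1$ be a component of $W^{-1}(V)$. By the disc theorem, there is a diffeomorphism $\kappa$ of $\Sph^3$ with $\kappa=\sigma^{-1}$ on $B$ and $\kappa(\Sph^3\setminus\Int D')=V_1$. Apply Lemma~\ref{lem:fold} with $\alpha=F$ and $\beta=W\circ\kappa$, and put
\[
f=\begin{cases}
F&\text{on }\Sph^3\setminus D,\\
\Phi&\text{on }D\setminus D',\\
G\circ\kappa&\text{on }D'.
\end{cases}
\]
This map is quasiregular, of degree $m+4$. It equals $\varphi_j^{-1}$ on $X_j$ and $x\mapsto2x$ on $O$, and
\begin{equation}\label{eq:escape}
f\Big(X\setminus\Big(B\cup\bigcup_jX_j\Big)\Big)\subset\Sph^3\setminus X,\qquad f(\Sph^3\setminus\Int X)\subset O.
\end{equation}
Put $T_k=\sigma_k^{-1}\circ G$ on $B_k$. Since $f^k(x)=\lambda^{-k}x$ on $\lambda^kX$, we have
\begin{equation}\label{eq:return}
f\circ\sigma=G\ \text{ on }\B(6),\qquad f^{k+1}\circ\sigma=\sigma\circ T_k\ \text{ on }B_k.
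\end{equation}
In the second identity, all steps after the first are similarities.

We call $X$, $B$ and the balls $\sigma(B_k)$ the \emph{cells}. In the next lemma, the statements about dilatation are meant for almost every $y$, and the other statements for every $y$.

\begin{lemma}\label{lem:returns}
There is $K_1$ such that, for every cell $Q$ and every $y\in Q$, one of the following holds.
\begin{enumerate}
\item[(a)] $f^n(y)=0$ for some $n$.
\item[(b)] $f^n(y)\to\infty$, and all iterates have dilatation at most $K_1$ at $y$.
\item[(c)] There are $n\ge0$ and a set $Q'\subset Q$ containing $y$, with $\diam Q'\le\frac12\diam Q$, which $f^n$ maps onto a cell by a similarity. The maps $f,\dots,f^n$ have dilatation at most $K_1$ at $y$.
\end{enumerate}
In \textup{(c)}, the value $n=0$ is used only for the inclusions $B\subset X$ and $\sigma(B_k)\subset B$.
\end{lemma}

\begin{proof}
Let $N$ be the complement in $\Sph^3$ of $\{0\}$, of the balls $B_k$, and of the tori $\lambda^kX_j$ with $j\ne0$. An orbit starting in $N$ undergoes finitely many homotheties and then, by \eqref{eq:escape}, at most two further steps before it enters $O$. So (b) holds on $N$, with constant $K(f)^2$.

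Call $x\in\B(6)\setminus\{0\}$ an \emph{exit point} if it lies in no piece of $\Ts$ and in no $E_k$. If such an $x$ lies in no $B_k$, then $G(x)=W(x)\in N$. If $x\in B_k\setminus E_k$, then $T_k(x)$ lies outside $\B(2)$, and so is an exit point of the first kind. Thus (b) holds at $\sigma(x)$ for every exit point $x$, with constant $K(f)^4$.

\emph{The cell $X$.} If $y\in X_j$ or $y\in B$, take that set for $Q'$. Otherwise $y\in N$.

\emph{The cell $B$.} Write $y=\sigma(x)$. If $x=0$, then (a) holds. If $x\in B_k$, take $Q'=\sigma(B_k)$. Exit points have been dealt with, so suppose that $x\in Z\in\Ts$. By \eqref{eq:G}, one step followed by similarities gives
\begin{equation}\label{eq:reset}
f^n\circ\sigma=\hat e_Z^{-1}\quad\text{on }Z
\end{equation}
for some $n\ge1$. If $\hat e_Z^{-1}(x)$ lies in $X_j$ or in $B$, then (c) holds with $Q'=\sigma(\hat e_Z(X_j))$ or $Q'=\sigma(\hat e_Z(B))$. These sets lie in $\sigma(\B(2))$, which gives the bound on the diameter. Otherwise $\hat e_Z^{-1}(x)\in N$, and (b) holds.

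\emph{The cell $\sigma(B_k)$.} Write $y=\sigma(x)$. We may assume that $x\in E_k$. Put $x_0=x$ and $x_{l+1}=T_{k-l}(x_l)$, and stop at the first $i$ with $x_i\notin E_{k-i}$. Then $1\le i\le k+1$.

Suppose that $x$ lies in no piece of $\Zs_k$. Then none of these steps has been corrected, and their partial compositions are given by \eqref{eq:chain}. By \eqref{eq:P} they have dilatation at most $K(h)^2$. The point $x_i$ lies in no piece of $\Ts$, in no $D_j$ with $j\ne k-i$, and not in $E_{k-i}$. So it is $0$ or an exit point, and (a) or (b) holds.

Suppose instead that $x\in Z\in\Zs_k$, and let $Z_l$ be the successive images of $Z$. By \eqref{eq:G} the compositions telescope:
\[
T_{k-l+1}\circ\dots\circ T_k=\hat e_{Z_l}\circ\hat e_Z^{-1}\quad\text{on }Z\qquad(1\le l\le i).
\]
These maps have dilatation at most $K_*^2$. The last piece $Z_i$ belongs to $\Ts$ or is a ball $D_j$. In the first case we reach \eqref{eq:reset} again, and conclude as before. In the second case, either $x_i\in D_j\setminus B_j$ is an exit point, or (c) holds with $Q'=\sigma(\hat e_Z(\B(\varepsilon)))$, which is mapped onto $\sigma(B_j)$. In all instances of (c) we have $Q'\subset\sigma(E_k)$, which gives the bound on the diameter.
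\end{proof}

\begin{proposition}\label{prop:uqr}
The map $f$ is uniformly quasiregular.
\end{proposition}

\begin{proof}
Preimages of null sets under $f$ are null, so for almost every $y$ the chain rule and the dilatation bounds above apply along the whole orbit. Alternative (a) concerns only countably many points. If $y\notin X$, then all iterates have dilatation at most $K(f)$ at $y$.

If $y\in X$, apply Lemma~\ref{lem:returns} repeatedly. Each use of (c) ends in a cell and contributes a similarity, and $n=0$ cannot occur three times in succession. So, near $y$, any given iterate is a similarity followed by one of the iterates bounded in (b) or (c). Hence $K(f^n)\le\max\{K_1,K(f)\}$ for all $n$.
\end{proof}

\section{Dynamics and genus}\label{sec:dyn}

\begin{proposition}\label{prop:cantor}
$\J(f)$ is a Cantor set, and its complement is the basin of $\infty$. Every open set meeting $\J(f)$ contains a set which some iterate maps onto $X$ by a similarity.
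\end{proposition}

\begin{proof}
Let $J$ be the compact set of points whose orbits stay in $X$. By \eqref{eq:escape}, its complement is the basin of the attracting fixed point $\infty$. So $J$ is completely invariant and contains $\J(f)$.

The boundaries of the cells miss $J$. Indeed, $f(\partial X)\subset O$ and $f(\partial B)=\partial\B(6)$, while $f^{k+1}$ maps $\partial\sigma(B_k)$ onto $\partial B$.

Let $y\in J$ lie outside the countable backward orbit of $0$. Then alternative (c) of Lemma~\ref{lem:returns} applies indefinitely. Pulling back gives nested sets $Q_i\ni y$ with $\diam Q_i\to0$, each mapped onto a cell by an iterate that is a similarity on it. Their boundaries miss $J$, so $\{y\}$ is a component of $J$. A non-degenerate continuum is uncountable, and therefore $J$ is totally disconnected.

In particular, every point of $J$ is a limit of points whose orbits tend to $\infty$, while its own orbit stays in $X$. So $J=\J(f)$. Julia sets of uqr maps are perfect \cite{FN}, and hence $J$ is a Cantor set.

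It follows that the points $y$ above are dense in $J$. For the last assertion it thus suffices to find a suitable set in each cell. For $X$ take $X$ itself. For $B$ take $\sigma(\hat e_Z(X_1))$ with $Z\in\Ts$, and for $\sigma(B_k)$ take the same set with $Z$ a solid torus in $\Zs_k$.
\end{proof}

To estimate the genus we use the following lemma, which is a lower bound in the spirit of \v Zeljko's results on unions of Cantor sets \cite{Ze}. The genus of a disconnected surface means the sum of the genera of its components.

\begin{lemma}\label{lem:bouquet}
Let $C_1,\dots,C_n\subset\R^3$ be closed cones with a common vertex $c$, over pairwise disjoint smooth closed discs in $\Sph^2$. Let $A_s\subset\Int C_s\cup\{c\}$ be unsplittable compact sets containing $c$. Let $H\subset\R^3$ be a compact smooth $3$-manifold with $c\in\Int H$. If $\partial H$ misses every $A_s$ and $H$ contains none of them, then $\partial H$ has genus at least $n$.
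\end{lemma}

\begin{proof}
After a small perturbation, $\partial H$ is transverse to each $\partial C_s$. Since $c\notin\partial H$, the compact surfaces $S_s=\partial H\cap C_s$ are pairwise disjoint. It suffices to show that each has a non-planar component.

Suppose that all components of $S_s$ are planar. The closure of $\Sph^3\setminus C_s$ is a tame ball, so the circles of $\partial S_s$ bound disjoint properly embedded discs in it. Adding these discs to $S_s$ gives disjoint tame spheres whose union meets $C_s$ exactly in $S_s$. They miss $A_s$. Choose $a\in A_s\setminus H$. A generic path in $C_s$ from $c$ to $a$ crosses $S_s$ an odd number of times. So one of the spheres separates $c$ from $a$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:genus}
The point $c_k=\sigma(a_k)$ is a branch point of $f$ and lies in $\J(f)$. If $H$ is a sufficiently small compact smooth neighbourhood of $c_k$ with $\partial H\cap\J(f)=\emptyset$, then $\partial H$ has genus at least $4^{k+2}$.
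\end{proposition}

\begin{proof}
Since $f(A)=A\subset X$, we have $A\subset\J(f)$. The set $A\setminus\{0\}$ is covered by the tori $\lambda^lX_j$ with $l\ge0$ and $j\ne0$. Remove from $\Sph^2$ the closure of the smaller cap and the half-circle $\Pi\cap\Sph^2$. What remains is an open disc, and by Lemma~\ref{lem:geometry}(3) the directions of these tori form a compact subset of it. Choose a smooth closed disc $\Delta$ in this open disc, containing all these directions in its interior.

The preimage of $\Delta$ under $W$ consists of four disjoint smooth discs in the larger cap. Their preimage under $\Lambda^{k+1}$ consists of $4^{k+2}$ disjoint smooth discs. Let $C_s$ be the cones over the latter, with vertex $a_k$.

By \eqref{eq:chain} with $i=k+1$, the composition
\[
R^0=W\circ T_0^0\circ\dots\circ T_k^0
\]
is defined on a ball about $a_k$, which it maps onto $\B(3)\supset X$. There it equals $W\circ(cP^{k+1})\circ\sigma_k^{-1}$. This formula maps each $C_s$ homeomorphically onto the cone over $\Delta$, by a homeomorphism of discs together with a change of the radial variable. Such a map extends to a homeomorphism of $\Sph^3$. So the preimage $A_s^0\subset C_s$ of $A$ is unsplittable, by Lemma~\ref{lem:antoine}. It contains $a_k$, and its other points lie in pieces of $\Zs_k$ contained in $\Int C_s$.

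Let $\Psi$ be the homeomorphism of $\Sph^3$ equal to $\hat e_Z\circ e_Z^{-1}$ on each $Z\in\Zs_k$ and to the identity elsewhere. Then $A_s=\Psi(A_s^0)$ is unsplittable, contains $a_k$, and lies in $\Int C_s\cup\{a_k\}$. On a piece $Z$ that meets $A_s^0$ we have $R^0=\lambda^l\varphi_j\circ e_Z^{-1}$ for some $l$ and $j$. By \eqref{eq:G}, the corrected composition
\[
R=G\circ T_0\circ\dots\circ T_k
\]
equals $\lambda^l\varphi_j\circ\hat e_Z^{-1}$ there. Also $R(a_k)=0$. Hence $R(A_s)=A$.

By \eqref{eq:return}, $R\circ\sigma^{-1}$ is a restriction of an iterate of $f$. So $\sigma(A_s)\subset\J(f)$ for every $s$, and in particular $c_k\in\J(f)$. Lemma~\ref{lem:bouquet} applies as soon as $H$ is too small to contain any of the sets $\sigma(A_s)$.

Finally, near $c_k$ the map $f$ is obtained from $P$ near $0$ by composing with homeomorphisms on both sides. So it has local index $4$ at $c_k$.
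\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:uqr} and~\ref{prop:cantor}, $f$ is uqr and has the stated Fatou set and a Cantor Julia set. In any defining sequence, the components containing $c_k$ shrink to $c_k$, and their boundaries miss $\J(f)$. So Proposition~\ref{prop:genus} gives $g_{c_k}(\J(f))\ge4^{k+2}$, and the genus is infinite. By Proposition~\ref{prop:cantor} and complete invariance, every open set meeting $\J(f)$ contains a similar copy of the pair $(X,\J(f))$. The same bound holds at the copy of $c_k$ there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $C$ be a uniformly disconnected compact set. After a M\"obius change of coordinates, $C\subset\R^3$. By definition, there is $b\ge1$ such that for all $x\in C$ and all small $r$, some $E\subset C$ containing $x$ satisfies $\diam E\le r$ and $\dist(E,C\setminus E)\ge r/b$. Take the union of the closed lattice cubes of side $r/(10b)$ that meet $E$, and then a thin smooth regular neighbourhood of this union. Its boundary misses $C$. The number of cubes is bounded in terms of $b$, and hence so is the genus of the boundary.

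Suppose that a homeomorphism of $\Sph^3$ carried $C$ onto $\J(f)$. Homeomorphisms of $\Sph^3$ can be uniformly approximated by smooth ones \cite{Mu}. So every point of $\J(f)$ would have arbitrarily small smooth neighbourhoods whose boundaries miss $\J(f)$ and have uniformly bounded genus. This contradicts Proposition~\ref{prop:genus} for large $k$. The second statement follows from the first and \cite{FV21}.
\end{proof}

\begin{remark}
The theorem gives unbounded local genus. It does not exhibit a single point of infinite local genus, and we do not know whether a Cantor Julia set can contain one. In our construction each $c_k$ passes through only finitely many branch points before it reaches the repelling fixed point $0$.
\end{remark}

\end{document}
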